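# Spectra and isomorphism classification of stationary sum- and max-infinitely divisible processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that every ergodic sum- or max-infinitely divisible process on $\mathbb Z^d$ or $\mathbb R^d$ is spectrally isomorphic to the Poisson suspension of its minimal flow, taken together with its Gaussian component. The two systems are also disjoint from exactly the same dynamical systems. For ergodic processes, this answers a question of E. Roy. The flow and the Gaussian spectral type are then shown to be complete isomorphism invariants in two regimes: for processes of finite spectral multiplicity, and for fields driven by Poisson flats with atomless directions. As an application, all stationary Poisson $k$-flat processes are classified up to isomorphism. In contrast to Poisson point processes, isotropic flat processes of different intensities are never factors of one another.

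**Keywords:** disjointness; infinitely divisible process; isomorphism; max-infinitely divisible process; Poisson flat process; Poisson suspension; spectral multiplicity

## 1. Introduction

A stochastic process is *infinitely divisible* (i.d.) if its law has roots of all orders under addition of independent processes. It is *max-infinitely divisible* (max-i.d.) if the same holds for pointwise maxima. Rosiński [17] initiated the classification of stationary stable processes by nonsingular flows. Kabluchko and Stoev [11] extended this program to both infinitely divisible classes, attaching to each stationary process an essentially unique measure-preserving flow. The basic question of the program is how much of the dynamics of the process this flow determines.

The natural object of comparison is the *Poisson suspension*, in which the points of a Poisson process are moved by the flow. The process is a factor of the suspension (Maruyama [14], Roy [19]). It is often a proper factor, because a sum or a maximum does not record which point contributed what. Individual properties such as ergodicity, weak mixing and mixing are nevertheless known to be decided by the flow [1, 10, 18, 19]. Roy [20, Theorem 5.7] proved that the process is isomorphic to the suspension under spectral hypotheses on its Lévy measure. He asked whether the maximal spectral type of an i.d. process without Gaussian part is always of the form $\sum_{n\ge1}\sigma^{*n}/n!$.

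Our first results hold for all ergodic i.d. and max-i.d. processes. The process and its suspension have unitarily equivalent Koopman representations, multiplicities included, and they are disjoint from the same systems. Thus every property defined by the spectrum or by disjointness is the same for sums and maxima and does not depend on the kernel.

We then turn to isomorphism. Rigidity theorems for Poisson suspensions are known under singularity of the convolution powers of the spectral type [13, 20]. They are also known for transformations whose Cartesian powers are ergodic and have very few invariant measures [9]. Our spectral theorem replaces the first hypothesis by a condition on the process itself, namely finite multiplicity.

Neither approach covers the Poisson line fields of [11, Section 4.4], whose flows are non-ergodic and have absolutely continuous spectrum. For these fields and their higher-dimensional versions, we prove that every equivariant measurable map acts on the flats one at a time. This yields a complete classification.

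We do not classify all ergodic i.d. processes up to isomorphism, and Remark 2.5 shows that the flow cannot do so. We also leave Roy's question open for non-ergodic processes.

*The paper is organized as follows.* Section 2 compares a process with its suspension. Section 3 contains the isomorphism theorems. Section 4 applies them to Poisson flats and to stable and max-stable fields. The longer proofs are collected in Section 5.

## 2. The process and its suspension

### 2.1. Flow representations and Fock space

Let $G$ be $\mathbb Z^d$ or $\mathbb R^d$. All processes $X=\{X(t),t\in G\}$ are stationary and continuous in probability. In the max-i.d. case, a strictly increasing change of scale allows us to assume that $\operatorname{essinf}X(0)=0$. By [11, Corollary 3.4], we may write

$$
X(t)=W(t)+\int^+_\Omega f_t\,d\Pi+c
\qquad\text{or}\qquad
X(t)=\sup_{u\in\Pi}f_t(u),
\qquad f_t=f\circ T_t. \tag{2.1}
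$$

Here $(T_t)$ is a measurable measure-preserving flow on a $\sigma$-finite Borel space $(\Omega,\mathcal B,\mu)$, and $\Pi$ is a Poisson process with intensity $\mu$. In the first case, $\int^+$ is the compensated integral, $\int\min(1,f^2)\,d\mu<\infty$, and $W$ is the centered Gaussian component, independent of $\Pi$. In the second case, $f\ge0$, $\mu\{f>a\}<\infty$ for all $a>0$, and we put $W=0$.

The representation can be taken *minimal*: the $f_t$ generate $\mathcal B$ modulo $\mu$, and there is no set of positive measure on which each of them vanishes a.e. The flow is then unique up to isomorphism [11, Theorem 3.5], and we call it *the flow of $X$*.

**Definition 2.1.** The *suspension* $\widehat X$ of $X$ is the pair $(W,\Pi)$ from the minimal representation, with $G$ acting by shifts on $W$ and by $T_t$ on the points of $\Pi$.

Let $\mathcal H=\mathcal H_W\oplus L^2(\mu)$, where $\mathcal H_W$ is the closed complex span of the variables $W(t)$. Let $U_t$ be the natural unitary action on $\mathcal H$. The Wiener–Itô decomposition [8, 12] identifies $L^2(\widehat X)$ with the symmetric Fock space

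$$
\mathcal F=\mathcal F(\mathcal H)=\bigoplus_{n\ge0}\mathcal H^{\odot n}.
$$

The exponential vectors $e(h)=\sum_n h^{\otimes n}/\sqrt{n!}$ are total in $\mathcal F$ and satisfy $\langle e(h),e(h')\rangle=e^{\langle h,h'\rangle}$. For $g\in L^1(\mu)\cap L^2(\mu)$,

$$
e(\xi\oplus g)=\exp\Big\{\xi-\tfrac12\mathbb E\xi^2-\int g\,d\mu\Big\}\prod_{u\in\Pi}(1+g(u)). \tag{2.2}
$$

The *first chaos* $\mathcal H\subset\mathcal F$ consists of the variables $\xi+I(g)$, where $I(g)=\int g\,d(\Pi-\mu)$. Every contraction $B$ induces a contraction $\Gamma(B)$ of Fock spaces with $\Gamma(B)e(h)=e(Bh)$. The Koopman representation of $\widehat X$ is $\Gamma(U_t)$.

### 2.2. Spectrum and disjointness

We regard $L^2(X)$ as an invariant subspace of $L^2(\widehat X)$.

**Theorem 2.2.** *Let $X$ be an ergodic i.d. or max-i.d. process.*

*(i) The Koopman representations on $L^2(X)$ and $L^2(\widehat X)$ are unitarily equivalent.*

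*(ii) Let $\Sigma\subset\widehat G$ be the set where the spectral multiplicity of $X$ is finite, possibly zero. Every element of $L^2(\widehat X)$ whose spectral measure is carried by $\Sigma$ belongs to $L^2(X)$.*

A *joining* of two probability-preserving $G$-actions is an invariant coupling. The actions are *disjoint* if the independent coupling is their only joining. The conditional expectation operators of joinings are exactly the Markov operators intertwining the two Koopman representations [6]. We call them *Markov intertwiners*.

**Theorem 2.3.** *Let $X$ be an ergodic i.d. or max-i.d. process. A probability-preserving $G$-action is disjoint from $X$ if and only if it is disjoint from $\widehat X$.*

**Corollary 2.4.** *(i) Suppose that two ergodic processes, each either i.d. or max-i.d., have isomorphic flows, and that their Gaussian components have equivalent spectral measures. Then they are spectrally isomorphic and disjoint from the same systems.*

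*(ii) Every ergodic i.d. or max-i.d. process is spectrally isomorphic to a Gaussian action. Its maximal spectral type on centered functions is $\sum_{n\ge1}\sigma^{*n}/n!$, where $\sigma$ is the maximal spectral type of $U$.*

*Proof.* In (i), the suspensions are isomorphic. In (ii), $\Gamma(U_t)$ is the Koopman representation of the Gaussian action built on the real part of $\mathcal H$, and $\mathcal H^{\odot n}$ has spectral type $\sigma^{*n}$ [2]. $\square$

For a max-stable process, the flow is the Maharam extension of its minimal nonsingular flow [11, Section 4.1]. In the ergodic case, this nonsingular flow therefore determines the spectrum and the disjointness class, whatever the index $\alpha$ and the kernel.

**Remark 2.5.** Isomorphism cannot replace the conclusions above. Take the shift on $\Omega=\mathbb Z$ with counting measure and $f=\mathbf 1_{\{0\}}$. The two processes in (2.1) are i.i.d. sequences of different entropy. In the other direction, Ornstein's theorem provides isomorphic i.i.d. sequences with non-isomorphic flows.

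## 3. Isomorphism classification

Isomorphisms and factor maps between processes are measurable, commute a.s. with each shift, and carry one law to the other. They are not assumed to respect sums or maxima.

### 3.1. Processes of finite spectral multiplicity

**Theorem 3.1.** *Let $X$ be an ergodic i.d. or max-i.d. process whose spectral multiplicity is essentially bounded.*

*(i) Both $W$ and $\Pi$ are measurable functions of $X$.*

*(ii) An i.d. or max-i.d. process $X'$ is isomorphic to $X$ if and only if their flows are isomorphic and their Gaussian components have equivalent spectral measures.*

The hypothesis can hold even for mixing processes. Danilenko and Ryzhikov [3] constructed mixing Poisson suspensions with simple spectrum, and the theorem applies to every process generated by such a flow.

### 3.2. Fields driven by Poisson flats

Let $G=\mathbb R^d$ and fix $1\le k\le d-1$. Let $\mathrm{Gr}$ be the space of $k$-dimensional linear subspaces of $\mathbb R^d$. We give it the metric $\|\pi_H-\pi_{H'}\|$, where $\pi_H$ denotes orthogonal projection onto $H$.

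**Definition 3.2.** Let $V$ be a Borel space and $\Lambda$ a $\sigma$-finite measure on $\mathrm{Gr}\times V$. The associated *flat flow* acts on $\Omega=\{(H,v,y):y\in H^\perp\}$, with measure $\mu=\Lambda(dH,dv)\,dy$, by

$$
T_t(H,v,y)=(H,v,y-\pi_{H^\perp}t).
$$

A direction $H$ is an *atom* if $\Lambda(\{H\}\times V)>0$. The part of $\Omega$ whose directions are not atoms is denoted by $\Omega_c$. The flow is *atomless* if it has no atoms.

The point $(H,v,y)$ represents the flat $H+y$ carrying the mark $v$.

**Remark 3.3.** Flat flows are conservative and null, as conjectured in [11, Remark 4.6]. Indeed, for $h>0$ the function $t\mapsto h(T_tu)$ is constant along $H$, so its integral is infinite. This is the criterion for conservativity in [11, Theorem 3.7]. An invariant integrable density is constant in $y$ and hence zero, so the flow is null.

The following fact is the source of rigidity.

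**Proposition 3.4.** *Let $\Pi$ and $\Pi'$ be the Poisson processes of two flat flows. Every Markov intertwiner $L^2(\Pi')\to L^2(\Pi)$ maps $\{I(g):g\in L^2(\Omega'_c)\}$ into $\{I(g):g\in L^2(\Omega_c)\}$.*

**Theorem 3.5.** *Suppose that $X$ and $X'$ have representations (2.1), not necessarily minimal, with $W=0$ and atomless flat flows. Each process may be either i.d. or max-i.d. Let $(\Omega,\mu,T,\Pi)$ and $(\Omega',\mu',T',\Pi')$ refer to their minimal representations.*

*(i) The Poisson process $\Pi$ is a measurable function of $X$.*

*(ii) The factor maps from $X$ to $X'$ are exactly the maps*

$$
\Pi'=\varphi(\Pi|_{\Omega_0}),
$$

*where $\Omega_0\subset\Omega$ is invariant and $\varphi:\Omega_0\to\Omega'$ is measure-preserving and equivariant.*

*(iii) $X$ and $X'$ are isomorphic if and only if their flows are isomorphic.*

Maps between flat flows are easy to describe.

**Lemma 3.6.** *A measure-preserving equivariant map between flat flows has a.e. the form*

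$$
\varphi(H,v,y)=\big(H,\ v'(H,v),\ y+b(H,v)\big),
$$

*where $(H,v)\mapsto(H,v'(H,v))$ carries $\Lambda$ to $\Lambda'$.*

*Proof.* Write $\varphi=(H',v',y')$. The functions $H'$ and $v'$ are invariant, so they depend only on $(H,v)$. By Fubini's theorem, on almost every fiber,

$$
y'(y-\pi_{H^\perp}t)=y'(y)-\pi_{H'^\perp}t\qquad\text{for a.e. }(y,t).
$$

The left side depends on $t$ only through $\pi_{H^\perp}t$. Hence $H\subset H'$, and so $H=H'$. It follows that $y'(y)-y$ is constant on the fiber. Translations preserve $dy$, which gives the assertion about $\Lambda$. $\square$

## 4. Examples

### 4.1. Poisson flat processes

For a finite measure $\lambda$ on $\mathrm{Gr}$, let $\Pi_\lambda$ be the Poisson process of unmarked flats with intensity $\lambda(dH)\,dy$. Every stationary, locally finite Poisson process of $k$-flats has this form.

**Theorem 4.1.** *(i) The processes $\Pi_\lambda$ and $\Pi_{\lambda'}$ are isomorphic if and only if $\lambda$ and $\lambda'$ have the same set of atoms and equal atomless parts. The masses of the atoms are irrelevant.*

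*(ii) Let $\lambda$ and $\lambda'$ be atomless. Then $\Pi_{\lambda'}$ is a factor of $\Pi_\lambda$ if and only if $\lambda'=\lambda|_B$ for some Borel set $B$. Every factor map deletes the flats with direction outside $B$ and translates each remaining flat by a deterministic vector depending only on its direction.*

In particular, no translation-equivariant measurable rule turns an isotropic Poisson line process into one of a different positive intensity. For points the situation is the opposite. All intensities are isomorphic (Ornstein and Weiss [16]; see also [22]), and the intensity can be lowered by equivariant deletion [7]. Meyerovitch [15] excluded thinning over conservative ergodic transformations. Here the flow is not ergodic, and the factor maps are not required to be monotone.

### 4.2. Stable and max-stable storms along flats

Let $\lambda\ne0$ be finite and atomless. Let $\phi:[0,\infty)\to[0,\infty)$ be continuous, nonincreasing and compactly supported, with $\phi(0)>0$. Consider the kernel $f(H,z,y)=z\phi(|y|)$.

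With $\Lambda=\lambda(dH)z^{-\alpha-1}dz$ on $\{z>0\}$, the maximum in (2.1) is an $\alpha$-Fréchet max-stable field. With $\Lambda=\lambda(dH)|z|^{-\alpha-1}dz$ on $\{z\ne0\}$, $\alpha<2$ and $c=0$, the sum is a symmetric $\alpha$-stable field.

**Corollary 4.2.** *Two such fields are isomorphic if and only if their directional measures are equivalent. The indices $\alpha$, the profiles $\phi$ and the choice between sums and maxima play no role.*

*Proof.* The continuous function $t\mapsto z\phi(\operatorname{dist}(t,H+y))$ is nonzero and determines $(H,z,y)$. Thus the $f_t$, $t\in\mathbb Q^d$, separate points, and the representation is minimal. Necessity follows from Theorem 3.5 and Lemma 3.6.

For sufficiency, each of the mark spaces is isomorphic to $(0,\infty)$ with Lebesgue measure. If $\lambda'=w\lambda$ with $w>0$, then $(H,v,y)\mapsto(H,v/w(H),y)$ is an isomorphism of flows. $\square$

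Theorem 3.5 also covers the Poisson line fields with random storm profiles in [11, Section 4.4]. Their marks consist of the orientation, the profile and, in the max-stable case, the amplitude.

## 5. Proofs

### 5.1. Exponential vectors of the process

Put $\mathcal A=L^2(X)$, and let $P$ be the orthogonal projection of $\mathcal F$ onto $\mathcal A$. In the i.d. case, let $\mathcal S\subset\mathcal H$ consist of the vectors

$$
h=i\sum_j a_jW(t_j)\ \oplus\ \Big(\exp\Big\{i\sum_j a_jf_{t_j}\Big\}-1\Big),\qquad a_j\in\mathbb R.
$$

In the max-i.d. case, let it consist of the vectors $h=-\mathbf 1_A$, where $A=\bigcup_j\{f_{t_j}>a_j\}$ and $a_j>0$. The index sets are finite and may be empty.

By (2.2), with a truncation in the i.d. case, $e(h)$ is a nonzero multiple of $\exp\{i\sum_ja_jX(t_j)\}$ or of $\mathbf 1\{X(t_j)\le a_j\text{ for all }j\}$, respectively. Hence

$$
\mathcal A=\overline{\operatorname{span}}\{e(h):h\in\mathcal S\}. \tag{5.1}
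$$

For $h=\xi\oplus g$ and $h'=\xi'\oplus g'$ in the span of $\mathcal S$, define

$$
hh'=0\oplus gg',\qquad h\diamond h'=h+h'+hh'.
$$

The set $\mathcal S$ is invariant under $U_t$ and closed under $\diamond$. Its span is therefore closed under the product $hh'$. Also, $|g|\le2$ whenever $\xi\oplus g\in\mathcal S$.

**Lemma 5.1.** *The set $\mathcal S$ is total in $\mathcal H$.*

*Proof.* Suppose that $\zeta\oplus z$ is orthogonal to $\mathcal S$. For $\xi\oplus g$ and $\xi'\oplus g'$ in $\mathcal S$, the vector $0\oplus g^2(1+g')$ belongs to the span of $\mathcal S$. Thus the finite complex measure $g^2\bar z\,d\mu$ annihilates every $1+g'$.

The functions $1+g'$ are bounded, include $1$, and are closed under products and conjugation. By minimality, they generate $\mathcal B$. The monotone class theorem gives $g^2z=0$ a.e. It follows that each $f_t$ vanishes a.e. on $\{z\ne0\}$, so $z=0$ by minimality. Then $\zeta$ is orthogonal to all $W(t)$, and $\zeta=0$. $\square$

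We say that a bounded function of $\mathbf m\in G^r$ tends to zero *in density* if the averages of its modulus over the cubes $[-L,L]^{dr}$ tend to zero.

**Lemma 5.2.** *Let $X$ be ergodic.*

*(i) For $z,z'\in\mathcal H$ and $i\ne j$, we have $\langle U_{m_i}z,U_{m_j}z'\rangle\to0$ in density.*

*(ii) For $h_1,\dots,h_r\in\mathcal S$, the vector $h(\mathbf m)=U_{m_1}h_1\diamond\dots\diamond U_{m_r}h_r$ belongs to $\mathcal S$, and*

$$
\Big\|h(\mathbf m)-\sum_jU_{m_j}h_j\Big\|\to0\quad\text{in density}.
$$

*Proof.* If $h\in\mathcal S$ has spectral measure $\sigma_h$, then $e(h)$ has spectral measure $\sum_{n\ge0}\sigma_h^{*n}/n!$. By ergodicity, its mass at zero is $|\mathbb Ee(h)|^2=1$. Hence $\sigma_h^{*n}\{0\}=0$ for all $n\ge1$.

The case $n=1$ and Lemma 5.1 show that $U$ has no nonzero invariant vector. An eigenfunction in $L^2(\mu)$ has invariant modulus, so there is none. The spectral measure $\sigma_W$ of $W(0)$ is symmetric, and $\sigma_W\le\sigma_h$ for the vector $h$ associated with $e^{iX(0)}$. Therefore

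$$
\sum_\theta\sigma_W\{\theta\}^2=\sigma_W^{*2}\{0\}=0.
$$

Thus $U$ has continuous spectrum, and (i) follows from Wiener's lemma.

The difference in (ii) is a finite sum of products of at least two functions $g_j\circ T_{m_j}$. The squared norm of each product is at most a constant times

$$
\langle U_{m_i}|g_i|^2,\,U_{m_j}|g_j|^2\rangle
$$

for some $i\ne j$. Since $|g_j|^2\in L^2(\mu)$, part (i) applies. $\square$

### 5.2. Proof of Theorem 2.2

Let $\sigma$ be a finite measure of maximal spectral type for $U$, and put $\rho=\sum_{n\ge0}\sigma^{*n}/n!$. Diagonalize the Koopman representation as a direct integral [5]:

$$
\mathcal F=\int_{\widehat G}^\oplus\mathcal F_\theta\,\rho(d\theta),
\qquad
\mathcal F_\theta=\bigoplus_{n\ge0}\mathcal F_{n,\theta}.
$$

The second decomposition is induced by the chaoses. The projection $P$ decomposes into projections $P_\theta$ onto subspaces $\mathcal A_\theta$, and $\Sigma=\{\theta:\dim\mathcal A_\theta<\infty\}$. We will prove that

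$$
\mathcal A_\theta=\mathcal F_\theta\qquad\text{for }\rho\text{-a.e. }\theta\in\Sigma. \tag{5.2}
$$

This is (ii). It also implies (i), because outside $\Sigma$ both fibers are separable and infinite-dimensional.

The idea is that exponentials of sums of far-apart vectors lie close to $\mathcal A$. On $\Sigma$, finite dimension forces almost periodicity, which turns this approximate membership into exact membership.

*Step 1: far-apart sums.* Fix $h_1,\dots,h_r\in\mathcal S$. On $\mathcal K=\mathcal F(\mathcal H\oplus\dots\oplus\mathcal H)$, with $r$ summands, define

$$
V_{\mathbf m}=\Gamma(U_{m_1}\oplus\dots\oplus U_{m_r}),
\qquad
\eta=e(\sqrt r\,h_1\oplus\dots\oplus\sqrt r\,h_r).
$$

Let $J=\Gamma(S):\mathcal K\to\mathcal F$, where $S(z_1,\dots,z_r)=r^{-1/2}\sum_jz_j$. Then $J$ is a contraction intertwining $V_{(t,\dots,t)}$ with $\Gamma(U_t)$, and

$$
JV_{\mathbf m}\eta=e\Big(\sum_jU_{m_j}h_j\Big).
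$$

The map $e$ is uniformly continuous on bounded sets. By (5.1) and Lemma 5.2(ii),

$$
\|(1-P)JV_{\mathbf m}\zeta\|\to0\quad\text{in density} \tag{5.3}
$$

for $\zeta=\eta$. The vectors satisfying (5.3) form a closed $V$-invariant subspace. Hence (5.3) holds on the cyclic space $Z$ of $\eta$ under $V$.

On the other hand, for every $\zeta\in\mathcal K$,

$$
\|JV_{\mathbf m}\zeta\|^2-\langle\Gamma(r^{-1}\mathrm{Id})\zeta,\zeta\rangle\to0\quad\text{in density}. \tag{5.4}
$$

Indeed, on exponential vectors,

$$
\langle JV_{\mathbf m}e(z),JV_{\mathbf m}e(z')\rangle
=\exp\Big\{r^{-1}\sum_{i,j}\langle U_{m_i}z_i,U_{m_j}z_j'\rangle\Big\}.
$$

The terms with $i\ne j$ disappear by Lemma 5.2(i), and (5.4) follows by linearity and approximation. Note that $\Gamma(r^{-1}\mathrm{Id})$ is positive and injective.

*Step 2: almost periodicity over $\Sigma$.* Identify $Z$ with $L^2(\widehat G^r,\omega)$, so that $\eta$ is the function $1$ and $V_{\mathbf m}$ is multiplication by $\chi_{\mathbf m}(\mathbf x)=e^{i\mathbf m\cdot\mathbf x}$. Put $s(\mathbf x)=x_1+\dots+x_r$. The image of $\omega$ under $s$ is

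$$
\sum_{n\ge0}\frac1{n!}\Big(r\sum_j\sigma_{h_j}\Big)^{*n}\ll\rho.
$$

We may therefore disintegrate $\omega=\int\omega_\theta\,\rho(d\theta)$, with $\omega_\theta$ a finite measure on $s^{-1}(\theta)$. The intertwiner $J|_Z$ decomposes into contractions $J_\theta:L^2(\omega_\theta)\to\mathcal F_\theta$.

Let $\zeta\in Z$ be the indicator of the Borel set

$$
\{\mathbf x:s(\mathbf x)\in\Sigma,\ \omega_{s(\mathbf x)}\{\mathbf x\}=0\}.
$$

For $\theta\in\Sigma$, take an orthonormal basis $b_1,\dots,b_q$ of $\mathcal A_\theta$. Then

$$
\|P_\theta J_\theta(\chi_{\mathbf m}\zeta)\|^2
=\sum_{l=1}^q\Big|\int\chi_{\mathbf m}\,\zeta\,\overline{J_\theta^*b_l}\,d\omega_\theta\Big|^2.
$$

Each integral is the Fourier transform of a finite measure without atoms. By Wiener's lemma, the sum tends to zero in density. It is bounded by $\omega_\theta(\widehat G^r)$, which is $\rho$-integrable. Dominated convergence gives $\|PJV_{\mathbf m}\zeta\|\to0$ in density.

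Together with (5.3), this yields $\|JV_{\mathbf m}\zeta\|\to0$ in density. By (5.4), $\zeta=0$. Thus $\omega_\theta$ is purely atomic for a.e. $\theta\in\Sigma$.

For such $\theta$, the function

$$
\psi_\theta(\mathbf m)=\|(1-P_\theta)J_\theta\chi_{\mathbf m}\|^2
$$

is nonnegative and Bohr almost periodic. By (5.3) for $\eta$ and Fatou's lemma, its mean is zero for a.e. $\theta\in\Sigma$. It then vanishes identically. Taking $\mathbf m=0$, we obtain

$$
e(h_1+\dots+h_r)_\theta\in\mathcal A_\theta\qquad\text{for a.e. }\theta\in\Sigma. \tag{5.5}
$$

*Step 3: counting dimensions.* For $h_1,\dots,h_n\in\mathcal S$, consider

$$
Y=\sum_{A\subset\{1,\dots,n\}}(-1)^{n-|A|}\,e\Big(\sum_{j\in A}h_j\Big).
$$

By polarization, the components of $Y$ of degree less than $n$ vanish. Its component of degree $n$ is $\sqrt{n!}\,h_1\odot\dots\odot h_n$. By Lemma 5.1, countably many of these tensors are total in $\mathcal H^{\odot n}$, so their fibers are total in $\mathcal F_{n,\theta}$ for a.e. $\theta$.

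By (5.5), $Y_\theta\in\mathcal A_\theta$ for a.e. $\theta\in\Sigma$. Put

$$
\mathcal A_\theta^{(n)}=\mathcal A_\theta\cap\bigoplus_{l\ge n}\mathcal F_{l,\theta}.
$$

The projection from this finite-dimensional space to $\mathcal F_{n,\theta}$ has dense range, hence is onto. Its kernel is $\mathcal A_\theta^{(n+1)}$. Summing over $n\ge0$ gives

$$
\dim\mathcal A_\theta\ge\sum_n\dim\mathcal F_{n,\theta}=\dim\mathcal F_\theta.
$$

This proves (5.2). $\square$

### 5.3. Proof of Theorem 2.3

Disjointness passes to factors, which gives one implication. For the other, let $Y$ be a system disjoint from $X$. Let $\Phi:L^2(Y)\to\mathcal F$ be a Markov intertwiner, and put $Z=\Phi F$ for a centered $F\in L^2(Y)$. We show that $Z=0$.

Take $m_1,\dots,m_n\in G$ and $p_j\ge0$ with $\sum_jp_j\le1$, and put $B=\sum_jp_jU_{m_j}$. The operator $\Gamma(B)$ is a Markov intertwiner, by the standard construction of Gaussian and Poisson joinings [4, 8, 20]. On the Gaussian component, this follows from Mehler's formula. On the Poisson component, move each point independently by $T_{m_j}$ with probability $p_j$, and delete it with the remaining probability. Then add an independent Poisson process of intensity $(1-\sum_jp_j)\mu$. By (2.2), the conditional expectation operator of this coupling is $\Gamma(B)$.

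Thus $P\Gamma(B)^*\Phi$ is a Markov intertwiner from $L^2(Y)$ to $L^2(X)$. By disjointness, it annihilates $F$. Consequently,

$$
\Big\langle e\Big(\sum_jp_jU_{m_j}h\Big),Z\Big\rangle=0,\qquad h\in\mathcal S.
$$

The left side is entire in $(p_1,\dots,p_n)$ and vanishes on the simplex, so it vanishes identically. The coefficient of $p_1\cdots p_n$ gives

$$
\langle U_{m_1}h\otimes\dots\otimes U_{m_n}h,\,Z_n\rangle=0, \tag{5.6}
$$

where $Z_n$ is the component of $Z$ of degree $n$.

Given $h_1,\dots,h_n\in\mathcal S$, apply (5.6) with $h=h(-\mathbf m)$. By Lemma 5.2 and separability, there is a sequence of $\mathbf m$'s along which $U_{m_j}h(-\mathbf m)\to h_j$ weakly for every $j$. These vectors are bounded, so their tensor products converge weakly as well. Hence $Z_n$ is orthogonal to $h_1\otimes\dots\otimes h_n$, and $Z_n=0$ by Lemma 5.1. Finally, $Z_0=\mathbb EF=0$. $\square$

### 5.4. Proof of Theorem 3.1

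The passage from the first chaos to the underlying flow is a familiar argument; compare [13, 20].

**Lemma 5.3.** *Let $\Phi:L^2(W',\Pi')\to L^2(W,\Pi)$ be the isometry induced by a factor map, and suppose that $\Phi\mathcal H'\subset\mathcal H$. Then $\Phi\mathcal H_{W'}\subset\mathcal H_W$. Moreover, $\Pi'=\varphi(\Pi|_{\Omega_0})$ for an invariant set $\Omega_0$ and a measure-preserving equivariant map $\varphi:\Omega_0\to\Omega'$.*

*If $\Phi\mathcal H'=\mathcal H$, then $\varphi$ is an isomorphism of flows and the Gaussian spectral measures are equivalent.*

*Proof.* A real variable $\xi+I(g)$ has Gaussian variance $\mathbb E\xi^2$ and Lévy measure $\mu\circ g^{-1}$ restricted to $\mathbb R\setminus\{0\}$. The operator $\Phi$ preserves distributions. By uniqueness of the Lévy–Khintchine representation, it maps $\mathcal H_{W'}$ into $\mathcal H_W$. For the same reason, whenever $\mu'(A')<\infty$,

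$$
\Phi I(\mathbf 1_{A'})=I(\mathbf 1_A)\qquad\text{for some }A\text{ with }\mu(A)=\mu'(A').
$$

Since $\Phi$ is a linear isometry, the assignment $A'\mapsto A$ preserves disjointness and disjoint unions. It also commutes with the flows. Let $\Omega_0$ be the essential union of the sets $A$. On Borel spaces, this homomorphism of measure algebras is induced by a point map $\varphi$ [21, Theorem 32.5].

If $\Phi\mathcal H'=\mathcal H$, then $\Phi$ is onto on each of the two summands, which gives the last assertion. $\square$

*Proof of Theorem 3.1.* Part (i) follows from Theorem 2.2(ii).

We next identify $\mathcal H$ intrinsically. Suppose that a nonzero measure $\tau$ satisfies $\tau\ll\sigma$ and $\tau\ll\sigma^{*n}$ for some $n\ge2$. Then

$$
\tau^{*r}\ll\sigma^{*(r+j(n-1))},\qquad j=0,\dots,r.
$$

The type $\tau^{*r}$ thus occurs in $r+1$ different chaoses. For large $r$, this contradicts bounded multiplicity. Therefore $\sigma\perp\sigma^{*n}$ for all $n\ge2$.

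Let $\rho_0$ be the maximal spectral type of $X$ on centered functions. Then $\rho_0*\rho_0$ is equivalent to $\sum_{n\ge2}\sigma^{*n}/n!$. Hence $\mathcal H$ consists exactly of the centered functions whose spectral measure is singular to $\rho_0*\rho_0$.

If $X'$ is isomorphic to $X$, it satisfies the same hypotheses, and the isomorphism preserves this subspace. Lemma 5.3 gives the necessity in (ii).

Conversely, the conditions in (ii) make $\widehat X'$ isomorphic to $\widehat X$. Its factor $X'$ is then ergodic and of bounded multiplicity. By (i), each process generates its suspension, so the processes are isomorphic. $\square$

### 5.5. Proofs for flat flows

*Proof of Proposition 3.4.* Realize the intertwiner $\Phi$ as conditional expectation in a joining of $\Pi'$ and $\Pi$. The main step is to show that directions cannot be mixed.

**Claim.** *If $K\subset\mathrm{Gr}$ is closed and $g\in L^2(\mu')$ vanishes for directions outside $K$, then $\Phi I(g)$ depends only on the points of $\Pi$ with direction in $K$.*

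By approximation, we may assume that

$$
g(H,v,y)=\mathbf 1_D(H,v)\gamma(y),
$$

where $D\subset K\times V'$, $\Lambda'(D)<\infty$ and $\gamma\in C_c^1(\mathbb R^d)$.

Fix $H_0\notin K$. No $H\in K$ is contained in $H_0$, since the dimensions are equal. By compactness, there is $\varepsilon>0$ such that each $H\in K$ contains a unit vector $w(H)$ at distance at least $2\varepsilon$ from $H_0$. Let $O$ be the open ball of radius $\varepsilon$ about $H_0$. Then

$$
|\pi_{H_1^\perp}w(H)|\ge\varepsilon,\qquad H\in K,\ H_1\in O. \tag{5.7}
$$

Let $F_1$ be a centered function of the points of $\Pi$ with direction in $O$ and $|y|\le R$. Let $F_2$ be a function of the points with direction outside $O$. Take both real and bounded by $1$, and put $F=F_1F_2$. We prove that $\mathbb E[I(g)F]=0$. Since $\mathbb EF=0$, we may replace $I(g)$ by $\Pi'(g)=\int g\,d\Pi'$.

Fix $\ell>2R/\varepsilon$ and an integer $n\ge\ell$. Partition $K$ into at most $Cn^{2d^2}$ Borel cells $Q$ of diameter at most $n^{-2}$. In each cell choose a direction $H_Q$, and put $w_Q=w(H_Q)$. Writing $F^t=F(T_t\Pi)$, define

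$$
A_Q=\frac1n\sum_{j=1}^nF^{j\ell w_Q}.
$$

By (5.7), the variables $F_1^{j\ell w_Q}$, $1\le j\le n$, depend on disjoint parts of $\Omega$. They are therefore independent and centered, even conditionally on all points with direction outside $O$. Hoeffding's inequality and a union bound show that the event $B_n=\{\max_Q|A_Q|>n^{-1/4}\}$ satisfies

$$
\mathbb P(B_n)\le2Cn^{2d^2}e^{-\sqrt n/2}\longrightarrow0. \tag{5.8}
$$

Let $g_Q$ be the restriction of $g$ to directions in $Q$. For $H\in Q$ and $t=j\ell w_Q$ with $j\le n$, we have $|\pi_{H^\perp}t|\le\ell/n$. Hence

$$
\|g_Q\circ T'_t-g_Q\|_{L^1(\mu')}\le\frac{C'}n\,\Lambda'\big(D\cap(Q\times V')\big).
$$

Stationarity of the joining gives $\mathbb E[\Pi'(g_Q)F]=\mathbb E[\Pi'(g_Q\circ T'_t)F^t]$. Averaging over $j$ and summing over $Q$, we obtain

$$
\begin{aligned}
|\mathbb E[\Pi'(g)F]|
&\le\frac{C'\Lambda'(D)}n+\sum_Q\mathbb E\big[\Pi'(|g_Q|)\,|A_Q|\big]\\
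&\le\frac{C'\Lambda'(D)}n+n^{-1/4}\|g\|_1+\mathbb E\big[\Pi'(|g|)\mathbf 1_{B_n}\big].
\end{aligned}
$$

The right side tends to zero by (5.8) and the integrability of $\Pi'(|g|)$.

As $R$ varies, the products $F_1F_2$ are total in the orthogonal complement of the functions of the points with direction outside $O$. Thus every chaos kernel of $\Phi I(g)$ vanishes a.e. when one of its arguments has direction in $O$. Countably many such balls cover the complement of $K$, and the claim follows.

Now let $g\in L^2(\Omega'_c)$, and let $Z_n$ be the $n$-th chaos kernel of $\Phi I(g)$. Split $g$ according to a finite partition of $\mathrm{Gr}$ into sets of diameter at most $\delta$, and apply the claim to their closures. This shows that $Z_n$ vanishes a.e. unless the directions of its arguments are within $\delta$ of one another. Letting $\delta\to0$, they must coincide.

For any fixed $H_0$, the function $g$ is an $L^2$-limit of functions vanishing for directions near $H_0$. By the claim, $Z_n$ vanishes a.e. when one of its arguments has direction $H_0$. Apply this to the countably many atoms of $\Lambda$. We conclude that $Z_n$ is carried by $n$-tuples in $\Omega_c$ with a common direction. For $n\ge2$, these form a $\mu^{\otimes n}$-null set. Also $Z_0=0$, because $\Phi$ preserves means. $\square$

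*Proof of Theorem 3.5.* Discard from the given flat representation the invariant set on which all $f_t$ vanish. By [11, Theorems 2.11(i), 2.17(i) and Remark 2.18], the rest maps onto the minimal representation by a measure-preserving map, which is equivariant by minimality.

Let $\iota$ be the induced isometry of $L^2$-spaces. Then $\widehat X$ is a factor of the flat Poisson process, with embedding $\Gamma(\iota)$ and conditional expectation $\Gamma(\iota^*)$. Both operators preserve the first chaos. The same holds for $X'$. Composing with these operators and using Proposition 3.4, we see that every Markov intertwiner between $\widehat X'$ and $\widehat X$, or from $\widehat X$ to itself, preserves the first chaos.

In particular, $P\mathcal H\subset\mathcal H$. For $g\in\mathcal H$, the vector $g-Pg$ lies in $\mathcal H$ and is orthogonal to $e(h)$ for every $h\in\mathcal S$. It is therefore orthogonal to $\mathcal S$, and vanishes by Lemma 5.1. Thus $\mathcal H\subset L^2(X)$, which proves (i).

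By (i), factor maps between the processes are factor maps between their suspensions. Lemma 5.3 shows that they have the form stated in (ii). Conversely, every such $\varphi$ produces a Poisson process of intensity $\mu'$. Applying the same argument to an isomorphism and its inverse gives (iii). $\square$

*Proof of Theorem 4.1.* Part (ii) follows from Proposition 3.4 and Lemmas 5.3 and 3.6, since invariant sets of the unmarked flow are sets of directions.

For (i), we first recognize the atoms dynamically. If $H$ is an atom, the flats with direction $H$ provide nonconstant functions invariant under translations in $H$.

If $H$ is not an atom, it acts on almost every fiber $H_1^\perp$ by translations along a nonzero subspace. An $H$-eigenfunction in $L^2(\mu)$ has invariant modulus and must therefore vanish. The action of $H$ on $L^2(\mu)$ thus has continuous spectrum, and its action on the suspension is ergodic. Hence the set of atoms is an isomorphism invariant.

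By Proposition 3.4, an isomorphism and its inverse preserve the first chaoses of the atomless parts. They therefore restrict to isomorphisms between these parts. Lemmas 5.3 and 3.6 show that the atomless parts of $\lambda$ and $\lambda'$ are equal.

Conversely, $\Pi_\lambda$ is the independent product of its atomless part and of one homogeneous Poisson point process in $H^\perp$ for each atom $H$. Homogeneous Poisson point processes of any two positive intensities on a Euclidean space are isomorphic under translations [16, 22]. Applying this to each atom completes the proof. $\square$
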